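# A short proof of the Heinonen–Keith parametrization theorem by counting preimages

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heinonen and Keith proved that a Cartan–Whitney presentation in $H^{1,2}$ integrates to a bi-Lipschitz chart. We give a short proof of the full theorem. Near a branch point, a degree count shows that almost every value is taken at least twice. Where the differential has small mean oscillation, the Poincaré inequality makes the map injective outside a set of small measure. These two statements are incompatible on a single ball. The proof uses no blow-ups, no compactness theorem for currents, no modulus estimates, and no theory of quasiregular or BLD mappings.

## 1. Introduction

We prove the main theorem of Heinonen and Keith [HK, Theorem 1.4]. The terminology is recalled in §2.

**Theorem 1.** *Let $X\subset\mathbb R^N$ be a locally Ahlfors $n$-regular and locally linearly contractible homology $n$-manifold, $n\ge2$. Let $\rho=(\rho_1,\dots,\rho_n)$ be a Cartan–Whitney presentation in $H^{1,2}$ near $p\in X$. Then*
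$$F(x)=\int_{[p,x]}\rho$$
*is a bi-Lipschitz map from a neighborhood of $p$ in $X$ onto an open subset of $\mathbb R^n$.*

### Previous work

The map $F$ was introduced by Sullivan [Su]. Heinonen and Sullivan [HS] proved, without the Sobolev hypothesis, that $F$ is open, discrete, of bounded length distortion (BLD), and locally bi-Lipschitz off its branch set. They did this by extending Reshetnyak's theorem to $X$ and using the theory of Heinonen and Rickman [HR]. They conjectured that the Sobolev hypothesis excludes branching. Heinonen and Kilpeläinen [HKi] had proved this for $X$ open in $\mathbb R^n$ and $d\rho=0$. Related Euclidean injectivity criteria, in terms of the mean oscillation of the dilatation tensor, are due to Martio, Ryazanov and Vuorinen [MRyV].

The only proof of Theorem 1 that I know is the one in [HK]. It has three components:

1. the Heinonen–Sullivan theorem and the BLD theory behind it;
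2. the theorem that a nonempty branch set has positive $\mathcal H^{n-2}$-measure;
3. a blow-up analysis at points of vanishing mean oscillation [HK, §§4–7].

The third component uses the compactness and constancy theorems for currents, the stability of homology manifolds and Poincaré inequalities under limits, Loewner modulus estimates, and isoperimetric fillings. It ends with a diagonal argument over moving base points.

### What is new

We keep the outline of [HKi] and [HK]: branching forces oscillation, and a Sobolev function oscillates only on a small set. We use none of the three components as an input.

- The blow-up analysis is replaced by an estimate on one ball (Lemma 5).
- The Heinonen–Sullivan theorem and BLD theory are replaced by one perturbation of the map (Lemma 4).
- The theorem on the size of branch sets is replaced by the classical covering space argument, written out in §5.

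What remains as input is the background with which [HK] formulates the theorem, listed in §2.

The proof gives a more general statement, in which flat forms do not appear. Write $\mu=\mathcal H^n|_X$. For a matrix-valued function $A$ on a ball $B$ of $X$, put
$$\operatorname{osc}(A,B)=\Big(\frac1{\mu(B)^2}\int_B\int_B|A(x)-A(z)|^2\,d\mu(x)\,d\mu(z)\Big)^{1/2}.$$

**Theorem 2.** *Let $X$ be localized as in §2, with tangent planes $T_x$ and constants $C_0,\lambda$. For $0<m\le M$ there is $\delta=\delta(n,N,C_0,\lambda,m,M)>0$ with the following property. Let $f:X\to\mathbb R^n$ be Lipschitz, and suppose that for almost every $x$,*
$$J_f(x)>0\qquad\text{and}\qquad m|v|\le|df(x)v|\le M|v|\quad\text{for all }v\in T_x. \tag{H}$$
*Suppose also that*
$$\liminf_{r\to0}\ \operatorname{osc}(df,B(q,r))<\delta\qquad\text{for }\mathcal H^{n-2}\text{-almost every }q\in X.$$
*Then every point of $X$ has an open neighborhood that $f$ maps bijectively onto an open ball, with $(1/m)$-Lipschitz inverse.*

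In [HK] the oscillation must tend to zero. Here it need only be small along a sequence of radii. This lets us absorb the error $dF-\rho$ directly, so the base point $p$ never moves.

## 2. Setting and background

A *homology $n$-manifold* is a finite-dimensional, locally compact, locally contractible separable metric space with the integral local homology groups of $\mathbb R^n$. It is *locally linearly contractible* if every small ball $B(x,r)$ contracts inside $B(x,Cr)$. It is *locally Ahlfors $n$-regular* if $\mu(B(x,r))$ is comparable to $r^n$ for small $r$. The constants, and the meaning of "small", are uniform for $x$ in compact sets.

We write $B(x,r)$ and $\bar B(x,r)$ for open and closed balls in $X$, and $B^n,\bar B^n$ for balls in $\mathbb R^n$. Matrices carry the operator norm. The mean of $u$ over $B$ is $u_B$. For a map $\Phi$, put
$$\nu_\Phi(E,y)=\#\big(E\cap\Phi^{-1}(y)\big).$$

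Replace $X$ by a small connected open neighborhood of $p$. The following standard facts then hold. They persist, with the same constants, if $X$ is replaced by a smaller connected open set.

**(a) Measure and differentials.** For small $r$,
$$C_0^{-1}r^n\le\mu(B(x,r))\le C_0r^n. \tag{1}$$
The set $X$ is $n$-rectifiable, by [Se] and [C, Theorem 14.2]. So it has a tangent plane $T_x$ at almost every $x$. Let $P_x$ be the orthogonal projection onto $T_x$.

A Lipschitz map $u:X\to\mathbb R^k$ has at almost every $x$ a differential $du(x)$. We regard it as a $k\times N$ matrix vanishing on $T_x^\perp$. It satisfies
$$u(x')=u(x)+du(x)(x'-x)+o(|x'-x|),\qquad x'\in X.$$
This is [F, 3.2.19]; the lower bound in (1) turns approximate differentiability of a Lipschitz map into differentiability. The inclusion $X\to\mathbb R^N$ has differential $P_x$.

**(b) Poincaré inequality** (Semmes [Se]; see [HaK] for this form). There is $\lambda\ge1$ such that, for Lipschitz $u:X\to\mathbb R$ and small $r$,
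$$\int_{B(x,r)}|u-u_{B(x,r)}|^2\,d\mu\le C_0r^2\int_{B(x,\lambda r)}|du|^2\,d\mu. \tag{2}$$
We apply it to vector-valued maps componentwise.

**(c) Degree** [HR, §§1–2]. We have $H^n_c(X)\cong\mathbb Z$, and we fix a generator. For every nonempty connected open $D\subset X$, the natural map $H^n_c(D)\to H^n_c(X)$ is an isomorphism.

Let $D\Subset X$ be open, let $\Phi:\bar D\to\mathbb R^n$ be continuous, and let $W$ be an open ball disjoint from $\Phi(\partial D)$. For $y\in W$, the composite
$$\mathbb Z=H^n_c(W)\xrightarrow{\ \Phi^*\ }H^n_c(D\cap\Phi^{-1}W)\longrightarrow H^n_c(X)=\mathbb Z$$
is multiplication by the degree $\deg(\Phi,D,y)$. The degree is invariant under homotopies that omit $y$ on $\partial D$. It is additive over disjoint open subsets of $D$ that cover $\Phi^{-1}(y)$. If $x$ is isolated in $\Phi^{-1}(y)$, the degree on a small neighborhood of $x$ is the *index* of $\Phi$ at $x$.

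**(d) Metric orientation** [HS, 3.4 and 3.10]. The planes $T_x$ have a measurable orientation such that, for almost every $x$, the map $x'\mapsto P_x(x'-x)\in T_x$ has index $+1$ at $x$.

For Lipschitz $\Phi:X\to\mathbb R^n$, let $J_\Phi(x)=\det(d\Phi(x)|_{T_x})$ with respect to this orientation. The area formula [F, 3.2.20] reads
$$\int_E|J_\Phi|\,d\mu=\int_{\mathbb R^n}\nu_\Phi(E,y)\,dy. \tag{3}$$

**(e) Flat forms** [W, Chapters IX–X]. These are needed only in §6. A $1$-form $\omega$ on a ball of $\mathbb R^N$ is *flat* if $\omega$ and $d\omega$ are in $L^\infty$. It can be integrated over every segment, and $\|\omega\|_\infty$ is the least $K$ such that $|\int_{[a,b]}\omega|\le K|a-b|$ for all $a,b$. For every triangle $\Delta$,
$$\Big|\int_{\partial\Delta}\omega\Big|\le\|d\omega\|_\infty\operatorname{area}(\Delta).$$
The form has a restriction to $T_x$ for almost every $x\in X$ in its domain. Restriction is linear and local, and its values have norm at most $\|\omega\|_\infty$. If $G$ is a Lipschitz function on the ball, then $dG$ is flat, $\int_{[a,b]}dG=G(b)-G(a)$, and the restriction of $dG$ is the differential of $G|_X$.

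**The hypothesis of Theorem 1.** Let $\rho_1,\dots,\rho_n$ be flat $1$-forms near $p$. Let $A(x)$ be the $n\times N$ matrix whose rows are their restrictions to $T_x$, extended by zero on $T_x^\perp$. Then $\rho$ is a *Cartan–Whitney presentation* if $\det(A(x)|_{T_x})\ge c>0$ almost everywhere. It is *in $H^{1,2}$* if $A$ is the $L^2$-limit of Lipschitz maps $A_j$ whose differentials converge in $L^2$.

## 3. Counting preimages

We begin with the usual formula for the degree.

**Lemma 3.** *Let $D\Subset X$ be open, and let $\Phi:\bar D\to\mathbb R^n$ be Lipschitz with $J_\Phi>0$ almost everywhere in $D$. Then $\deg(\Phi,D,y)=\nu_\Phi(D,y)$ for almost every $y\notin\Phi(\partial D)$.*

*Proof.* Lipschitz maps send null sets to null sets. So for almost every $y$, every preimage $x\in D$ of $y$ is a point where the conclusions of (a) and (d) hold and $J_\Phi(x)>0$.

At such a point, $|d\Phi(x)(x'-x)|$ is comparable to $|x'-x|$ for $x'\in X$ near $x$. Hence the linear homotopy from $\Phi(x')-y$ to $d\Phi(x)P_x(x'-x)$ has no zeros in a punctured neighborhood of $x$. Since $d\Phi(x)|_{T_x}$ preserves orientation, $x$ is an isolated preimage of index $+1$.

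If $y\notin\Phi(\partial D)$, the fiber is compact and therefore finite. Additivity of the degree finishes the proof. ∎

From now until the end of §5, $f:X\to\mathbb R^n$ is a Lipschitz map satisfying (H). Its *branch set* $\mathcal B$ is the closed set of points that have no neighborhood on which $f$ is injective.

**Lemma 4.** *Suppose $\bar B(q,R)$ is compact.*

1. *$f(\bar B(q,R))\supset\bar B^n(f(q),mR)$. In particular, $f$ is an open map.*
2. *The point $q$ is isolated in $f^{-1}(f(q))$.*
3. *If $q\in\mathcal B$, then almost every $y\in B^n(f(q),mR)$ has at least two preimages in $B(q,R)$.*

*Proof.* Write $\nu_r(y)=\nu_f(B(q,r),y)$. Fix $0<r<R$ and $v\in\mathbb R^n$ with $|v|<m(R-r)$. We claim that
$$\nu_r(y-v)\le\nu_R(y)\qquad\text{for almost every }y. \tag{4}$$

Choose $s\in(r+|v|/m,\,R)$ such that $\{x\in X:|x-q|=s\}$ is $\mu$-null. All but countably many $s$ will do. Put $D=B(q,s)$, and on $\bar D$ define
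$$\Phi=f+\psi v,\qquad \psi(x)=\min\Big\{1,\frac{s-|x-q|}{s-r}\Big\}.$$
The map $\psi v$ has Lipschitz constant at most $|v|/(s-r)<m$. By (H), for almost every $x$ the differential of $f+t\psi v$ is injective on $T_x$ for all $t\in[0,1]$. Hence $J_\Phi>0$ almost everywhere.

Now $\Phi=f+v$ on $B(q,r)$, $\Phi=f$ on $\partial D$, and $f(\partial D)$ is null. By Lemma 3 and homotopy invariance, for almost every $y$,
$$\nu_r(y-v)\le\nu_\Phi(D,y)=\deg(\Phi,D,y)=\deg(f,D,y)=\nu_s(y)\le\nu_R(y).$$
This proves (4).

By Fubini's theorem, for almost every $y$ we have $\nu_r\le\nu_R(y)$ almost everywhere in $B^n(y,m(R-r))$. This gives the following principle.

$(*)$ *If $\{\nu_r\ge k\}$ meets every neighborhood of $y_0$ in positive measure, then $\nu_R\ge k$ almost everywhere in $B^n(y_0,m(R-r))$.*

*Part 1.* By (3), $f$ maps every ball about $q$ onto a set of positive measure. So $(*)$ applies with $k=1$ and $y_0=f(q)$. Letting $r\to0$ along a sequence, we see that the compact set $f(\bar B(q,R))$ contains almost every point of $B^n(f(q),mR)$. It therefore contains the closed ball. Since this holds for every $q$ and all small $R$, the map $f$ is open.

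It follows that $\{y:\nu_f(U,y)\ge k\}$ is open whenever $U$ is open: take disjoint neighborhoods of $k$ preimages and intersect their images. Thus $(*)$ applies to every $y_0$ with $\nu_r(y_0)\ge k$.

*Part 2.* By (3), $\nu_R$ is finite almost everywhere. So $(*)$ forces $\nu_r(f(q))<\infty$.

*Part 3.* For each $r$ there is $y_r\in f(B(q,r))$ with $\nu_r(y_r)\ge2$. By $(*)$, $\nu_R\ge2$ almost everywhere in $B^n(y_r,m(R-r))$. Let $r\to0$ along a sequence, and note that $y_r\to f(q)$. ∎

## 4. The differential oscillates at a branch point

**Lemma 5.** *There is $\delta=\delta(n,N,C_0,\lambda,m,M)>0$ such that, for every $q\in\mathcal B$,*
$$\operatorname{osc}(df,B(q,r))\ge\delta\qquad\text{for all sufficiently small }r.$$

*Proof.* The constants $C,C_1$ below depend only on the listed parameters. Fix a small $r$ and put
$$B=B(q,r),\qquad B^*=B(q,5\lambda r),\qquad\theta=\operatorname{osc}(df,B^*).$$
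It suffices to bound $\theta$ from below.

*Step 1: an approximate linear left inverse.* Let $\mathcal K$ be the compact set of $n\times N$ matrices whose $n$ singular values lie in $[m,M]$. The map
$$L\mapsto L^+=L^{\mathsf T}(LL^{\mathsf T})^{-1}$$
is smooth near $\mathcal K$, hence Lipschitz on $\mathcal K$. The product $L^+L$ is the orthogonal projection onto $(\ker L)^\perp$. By (H), for almost every $x$ we have $df(x)\in\mathcal K$ and $df(x)^+df(x)=P_x$.

Choose $z\in B^*$ with $df(z)\in\mathcal K$ and $\int_{B^*}|df-df(z)|^2\,d\mu\le\theta^2\mu(B^*)$. Define a Lipschitz map $u:X\to\mathbb R^N$ by
$$u(x)=x-df(z)^+f(x).$$
Its differential is
$$du(x)=P_x-df(z)^+df(x)=\big(df(x)^+-df(z)^+\big)\,df(x).$$
Therefore
$$\int_{B^*}|du|^2\,d\mu\le C\theta^2r^n. \tag{5}$$

*Step 2: $u$ is $\frac12$-Lipschitz outside a small set.* This is the standard Lipschitz truncation argument; compare [HaK, §3]. For $\tau>0$, consider the open set
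$$E=\Big\{a\in B:\ \int_{B(a,t)}|du|^2\,d\mu>\tau^2t^n\ \text{ for some }0<t\le4\lambda r\Big\}.$$
The balls in this definition lie in $B^*$. The $5r$-covering lemma, (1) and (5) give
$$\mu(E)\le C\tau^{-2}\theta^2r^n. \tag{6}$$

Let $a\in B\setminus E$ and $t\le4r$. By (1), (2) and the Cauchy–Schwarz inequality,
$$|u_{B'}-u_{B(a,t)}|\le C\tau t\qquad\text{for every ball }B'\subset B(a,t)\text{ of radius }t/2. \tag{7}$$
Summing (7) over the concentric balls of radii $t,t/2,t/4,\dots$ gives $|u(a)-u_{B(a,t)}|\le C\tau t$.

Now take distinct $a,b\in B\setminus E$ and put $\ell=|a-b|<2r$. Then $B(b,\ell)\subset B(a,2\ell)$, so
$$|u(a)-u(b)|\le|u(a)-u_{B(a,2\ell)}|+|u_{B(a,2\ell)}-u_{B(b,\ell)}|+|u_{B(b,\ell)}-u(b)|\le C_1\tau|a-b|.$$
Fix $\tau=1/(2C_1)$.

*Step 3: counting.* If $a,b\in B\setminus E$ and $f(a)=f(b)$, then
$$|a-b|=|u(a)-u(b)|\le\tfrac12|a-b|.$$
So $f$ is injective on $B\setminus E$, and every point with two preimages in $B$ belongs to $f(E)$. By Lemma 4(3), this applies to almost every point of $B^n(f(q),mr)$. By (3) and (6),
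$$\operatorname{vol}\big(B^n(0,1)\big)\,m^nr^n\le M^n\mu(E)\le C\theta^2r^n.$$
This bounds $\theta$ from below. ∎

## 5. Proof of Theorem 2

We use a classical general position fact; compare [MRV].

**Lemma 6.** *Let $W\subset\mathbb R^n$ be an open ball, and let $Z\subset W$ be relatively closed with $\mathcal H^{n-2}(Z)=0$. Then $W\setminus Z$ is simply connected. Any two of its points $a,b$ are joined in it by polygonal paths of length arbitrarily close to $|a-b|$.*

*Proof.* Let $I\subset W\setminus Z$ be a closed segment or a point. If the convex hull of $I\cup\{w\}$ contains some $z\in Z$, then $w=x+t(z-x)$ with $x\in I$ and $t\ge1$. Such points $w$ lie in a locally Lipschitz image of $Z\times\mathbb R^2$, and this product is $\mathcal H^n$-null. So for almost every $w\in W$, the convex hull misses $Z$.

Apply this to $I=\{a\}$ and $I=\{b\}$, with $w$ close to $a$. This gives the paths $[a,w]\cup[w,b]$.

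Every loop in the open set $W\setminus Z$ is homotopic there to a polygonal loop. Applying the observation to its edges, we can contract this loop linearly to almost any $w\in W$ without meeting $Z$. ∎

*Proof of Theorem 2.* Take $\delta$ from Lemma 5. The hypothesis gives $\mathcal H^{n-2}(\mathcal B)=0$.

Fix $q\in X$. By Lemma 4(2), there is a compact ball $\bar B(q,R)$ containing no other preimage of $f(q)$. Choose an open ball $W$ about $f(q)$ disjoint from $f(\partial B(q,R))$. Let $D$ be the component of $B(q,R)\cap f^{-1}(W)$ containing $q$. Since $X$ is locally connected, $D$ is open and $f(\partial D)\cap W=\emptyset$. Thus $f:D\to W$ is proper.

The set $Z=f(\mathcal B\cap D)$ is therefore relatively closed in $W$. Since $f$ is Lipschitz, $\mathcal H^{n-2}(Z)=0$.

*A Lipschitz right inverse.* Since $f$ is open, the restriction
$$f:D\setminus f^{-1}(Z)\to W\setminus Z$$
is a proper local homeomorphism with nonempty domain. By Lemma 6 it is a covering of a simply connected space. Hence it has a continuous section $g$.

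Fix $y\in W\setminus Z$, and let $y'$ be close to $y$. By Lemma 4(1), $y'$ has a preimage within distance $|y'-y|/m$ of $g(y)$. This preimage is $g(y')$, because $g$ is continuous and $f$ is injective near $g(y)$. So
$$|g(y')-g(y)|\le|y'-y|/m\qquad\text{for all }y'\text{ near }y.$$
Consequently $g$ is $(1/m)$-Lipschitz on every segment in $W\setminus Z$. By Lemma 6 it is $(1/m)$-Lipschitz on $W\setminus Z$.

As $W\setminus Z$ is dense in $W$, the map $g$ extends to a $(1/m)$-Lipschitz map $g:W\to\bar D$ with $f\circ g=\mathrm{id}_W$. Since $f(\partial D)$ misses $W$, we have $g(W)\subset D$.

*Injectivity.* The map $g:W\to D$ is proper, because $g^{-1}(K)$ is a closed subset of $f(K)$ for every compact $K\subset D$. The composite
$$\mathbb Z=H^n_c(W)\xrightarrow{\ f^*\ }H^n_c(D)\xrightarrow{\ g^*\ }H^n_c(W)=\mathbb Z$$
is the identity, and the middle group is $\mathbb Z$ by (c). So $\deg(f,D,y)=\pm1$ for $y\in W$.

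By Lemma 3, almost every $y\in W$ has exactly one preimage in $D$. The set of points with at least two preimages in $D$ is open, so it is empty. Thus $f:D\to W$ is a bijection with inverse $g$. ∎

## 6. Proof of Theorem 1

Let $O\subset\mathbb R^N$ be a ball about $p$ on which $\rho$ is flat. Localize so that $X\subset O$, the facts of §2 hold, and $A\in H^{1,2}(X)$.

The matrix $A$ is bounded and $\det(A|_{T_x})\ge c$. So there are $0<m<M$ such that, for almost every $x$,
$$2m|v|\le|A(x)v|\le(M-m)|v|\qquad(v\in T_x).$$
Let $\delta$ be given by Theorem 2, and put $\varepsilon=\min\{m,\delta/3\}$.

*Step 1: $dF$ is uniformly close to $\rho$.* This estimate is from [HS]. For $a,b\in O$, apply (e) to the triangle with vertices $p,a,b$:
$$\Big|F_i(b)-F_i(a)-\int_{[a,b]}\rho_i\Big|\le\tfrac12\|d\rho_i\|_\infty\,|a-p|\,|a-b|.$$
Hence $F$ is Lipschitz on $O$. Moreover, on the ball of radius $s$ about $p$ in $\mathbb R^N$, the flat form $dF_i-\rho_i$ has $L^\infty$-norm at most $\frac s2\|d\rho_i\|_\infty$.

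Shrink $X$ once more, which does not change $m$, $M$ or $\delta$. By (e), we can arrange that $f=F|_X$ satisfies $|df-A|\le\varepsilon$ almost everywhere. Every matrix on the segment from $A(x)$ to $df(x)$ is then injective on $T_x$, so $J_f>0$. Thus $f$ satisfies (H). Also, for every ball $B$,
$$\operatorname{osc}(df,B)\le\operatorname{osc}(A,B)+\tfrac23\delta. \tag{8}$$

*Step 2: $\operatorname{osc}(A,B(q,r))\to0$ as $r\to0$ for $\mathcal H^{n-2}$-almost every $q$.* Apply (2) to the Lipschitz approximations $A_j$ and pass to the limit. This gives a nonnegative $h\in L^1(\mu)$ such that
$$\operatorname{osc}(A,B(q,r))^2\le Cr^{2-n}\int_{B(q,\lambda r)}h\,d\mu$$
for every $q$ and all small $r$. It remains to show that, for each $\eta>0$, the set
$$S_\eta=\Big\{q\in X:\ \limsup_{r\to0}\ r^{2-n}\int_{B(q,r)}h\,d\mu>\eta\Big\}$$
is $\mathcal H^{n-2}$-null. We recall the standard argument [EG, §2.4].

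Given $s>0$, the $5r$-covering lemma gives disjoint small balls $B_i$ of radii $r_i<s$ such that
$$\eta\, r_i^{n-2}\le\int_{B_i}h\,d\mu,\qquad S_\eta\subset\bigcup_i5B_i.$$
By (1), the union $V_s=\bigcup_iB_i$ satisfies
$$\mu(V_s)\le C_0s^2\sum_ir_i^{n-2}\le C_0s^2\eta^{-1}\|h\|_{L^1}.$$
This tends to zero with $s$. By absolute continuity of the integral,
$$\sum_ir_i^{n-2}\le\eta^{-1}\int_{V_s}h\,d\mu\longrightarrow0\qquad(s\to0).$$
So $\mathcal H^{n-2}(S_\eta)=0$. For $n=2$, this says that $S_\eta$ is empty.

*Conclusion.* By (8) and Step 2, $f$ satisfies the hypotheses of Theorem 2. Hence the Lipschitz map $F$ sends a neighborhood of $p$ in $X$ bijectively onto an open ball, with Lipschitz inverse. ∎

**Remark.** The Sobolev hypothesis was used only in Step 2. Since
$$\operatorname{osc}(A,B)^2\le\frac{4\|A\|_\infty}{\mu(B)}\int_B|A-A_B|\,d\mu,$$
the proof also gives the variant in [HK, §7.1]. There one assumes only that $\mathcal H^{n-2}$-almost every point is a point of vanishing mean oscillation for $\rho$.
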